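\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{LEMMA}
\newtheorem{prop}[theorem]{PROPOSITION}
\newtheorem{corollary}[theorem]{COROLLARY}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\bV}{\mathbf V}
\newcommand{\bU}{\mathbf U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\sH}{\mathsf H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}
\parskip 4pt

\title{On the Born Series and the Recovery of Potentials at Infinity from Scattering at a Fixed Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Weder and Yafaev. It states that in $\R^d$, $d\geq3$, the diagonal singularity of the scattering matrix at one energy determines, by a recursive formula, every homogeneous term in the expansions at infinity of a short-range electric potential and magnetic field. We show that the Born series, although it may diverge, is asymptotic with respect to smoothness on the sphere. From scattering theory we use only the limiting absorption principle and the stationary formula for the scattering matrix.
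\end{abstract}

\section{Introduction}

{\bf 1.1 Background.}
Let $S(\lambda)$ be the scattering matrix of the operator
\[
H=(i\nabla+A(x))^2+V(x)\quad\text{in } L^2(\R^d),\quad d\geq 3,
\]
at an energy $\lambda=k^2>0$. For exponentially decaying potentials, one value of $\lambda$ suffices to find $V$ and the magnetic field $F=\curl A$ \cite{No,ER}. For potentials with power decay, one may ask what can be learnt from the singularity of the kernel $s(\nu,\omega)$ of $S(\lambda)$ at $\nu=\omega$. Joshi and S\'a Barreto \cite{JS1,JS2} recovered from it expansions at infinity in integer powers of $|x|$. Weder and Yafaev \cite[Theorem 4.2]{WY} allowed arbitrary short-range orders, not known in advance, and recovered $V$ and $F$ together from a single energy.

These proofs rest on a detailed solution of the direct problem. The papers \cite{JS1,JS2} follow the construction of the Poisson operator by Melrose and Zworski \cite{MZ}. The paper \cite{WY} starts from Yafaev's description \cite{Y1} of all singularities of $s$ in terms of approximate eigenfunctions, and continues with pseudodifferential calculus. A later treatment of $S(\lambda)$ as a pseudodifferential operator, by Nakamura \cite{Na}, uses Isozaki--Kitada modifiers and microlocal resolvent estimates. Recently Lohr, Oltman, Sussman and Zou \cite{LOSZ} described perturbed plane waves in physical space, for integer orders of decay, by solving model problems on a compactification of $\R^d$. They also discuss the forward singularity in terms of the Born approximation.

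\medskip
{\bf 1.2 Setting the problem.}
Write $\bV=(V,A)$, let $\Pi_\omega$ be the hyperplane orthogonal to $\omega\in\Sp$, and put
\begin{equation}\label{R}
R(y,\omega;\bV)=\frac1{2ik}\int_{-\infty}^\infty\bigl(V(y+t\omega)-2k\la\omega,A(y+t\omega)\ra\bigr)\,dt,\qquad y\in\Pi_\omega .
\end{equation}
The data enter through the symbol $a(y,\omega)$ of $S(\lambda)$, a local Fourier transform of $s(\nu,\omega)$ in $\nu$ near $\nu=\omega$ (see subs.~2.3). The inverse problem reduces to the following statement, which is Theorem~\ref{compare} below. If two short-range potentials differ by a term of order $-\sigma$, then for some $\varepsilon>0$ their symbols satisfy
\begin{equation}\label{intro}
a-\tilde a=R(\bV-\tilde\bV)+O(|y|^{1-\sigma-\varepsilon}).
\end{equation}
Given (\ref{intro}), the homogeneous terms are found one at a time by inverting the Radon transform in two-dimensional planes.

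\medskip
{\bf 1.3 Main results.}
We prove (\ref{intro}) directly from the Born series. The free resolvent commutes with rotations, and on the ball $|x|\leq r$ an angular derivative costs only a factor $r$. In a product of potentials and free resolvents we may therefore move all angular derivatives to the potential that is localized nearest to the origin. It follows that each factor of order $-\sigma$ gains almost $\sigma-1$ derivatives on the sphere (Lemma~\ref{smooth}). This one estimate controls both the multiple scattering terms and the remainder. Only the first Born term has to be computed, and it is a Fourier transform. No eikonal or transport equations, microlocal estimates or symbolic calculus are needed.

The theorem of Weder and Yafaev, including its reconstruction formulae, is obtained as Theorem~\ref{main}. We do not reprove the complete homogeneous expansion of $a$ in \cite[Section 3]{WY}, since the argument does not use it.

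Several ideas are borrowed. Comparison of two potentials that agree to some order is the scheme of \cite{JS1,JS2}. The recursion, the separation of $V$ from $F$ by parity and the reduction to planes are those of \cite{WY}. The first Born term was treated as a pseudodifferential operator by Birman and Yafaev \cite{BY}. The exchange of decay for angular regularity is familiar from trace and smoothing estimates for the free equation \cite{Ho,Su,FW}. Increasing smoothness of Born terms is used, for other data, in the recovery of local singularities of potentials \cite{PS}. The proof of Lemma~\ref{point} is modelled on the commutator criterion of Beals \cite{Be}. Our contribution is Lemma~\ref{smooth} and its use in place of a parametrix.

\section{Basic Notions}

{\bf 2.1 Asymptotic expansions and magnetic fields.}
A smooth function $f$ on $\R^d\setminus\{0\}$ belongs to $\dot\cS^{-\rho}$ if $\partial^\alpha f=O(|x|^{-\rho-|\alpha|})$ at infinity for all $\alpha$. We set $\cS^{-\rho}=\dot\cS^{-\rho}\cap C^\infty(\R^d)$. Let $f_j$ be smooth and homogeneous of order $-\rho_j$ on $\R^d\setminus\{0\}$, where $\rho_j$ increases to infinity. Then $f\simeq\sum f_j$ means that $f-\sum_{j<n}f_j\in\dot\cS^{-\rho_n}$ for all $n$. For a finite sum, the last remainder must belong to all these classes.

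Our assumption in the inverse problem is that $V$ and the closed $2$-form $F$ are real and smooth, and that
\begin{equation}\label{exp}
V\simeq\sum_j V_j,\qquad F\simeq\sum_j F_j,
\end{equation}
where $V_j$ and $F_j$ have orders $-\rho_j$ and $-\rho_j-1$, and $1<\rho_1<\rho_2<\cdots$. Indices with $V_j=0$ and $F_j=0$ are omitted. As in \cite[subs.~2.2]{WY}, we take the magnetic potential constructed in \cite{Y2}. All we use is that $A$ is real and smooth, that $F^{(pq)}=\partial_pA^{(q)}-\partial_qA^{(p)}$, and that
\begin{equation}\label{gauge}
A^{(p)}(x)=\int_1^\infty t\sum_q F^{(pq)}(tx)\,x_q\,dt\qquad\text{for large }|x|.
\end{equation}
For $\sigma>1$ this integral maps $\dot\cS^{-\sigma-1}$ into $\dot\cS^{-\sigma}$. Hence $\bV\simeq\sum\bV_j$, where $\bV_j=(V_j,A_j)$ has order $-\rho_j$ and
\begin{equation}\label{Aj}
A_j^{(p)}(x)=(\rho_j-1)^{-1}\sum_qF_j^{(pq)}(x)\,x_q .
\end{equation}
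Comparing terms of equal order in $\curl A=F$ gives $\curl A_j=F_j$.

We fix a radial function $\varphi\in C_0^\infty(\R^d)$, equal to $1$ for $|x|\leq1$ and to $0$ for $|x|\geq2$. Put $\varphi_1=\varphi$ and $\varphi_r(x)=\varphi(x/r)-\varphi(2x/r)$ for $r=2,4,8,\dots$. Then $\sum_r\varphi_r=1$.

\medskip
{\bf 2.2 Scattering theory.}
Let $\cD^{-\sigma}$ be the class of differential operators of order at most one with coefficients in $\cS^{-\sigma}$. If $\bV\in\cS^{-\rho}$ is real and $\rho>1$, then $H=-\Delta+P$, where
\begin{equation}\label{P}
P=2i\la A,\nabla\ra+V+i\dv A+|A|^2\in\cD^{-\rho}.
\end{equation}
Let $\la x\ra=(1+|x|^2)^{1/2}$, $L^2_\beta=\la x\ra^{-\beta}L^2(\R^d)$ and
\[
(\Gamma u)(\nu)=2^{-1/2}k^{(d-2)/2}(2\pi)^{-d/2}\int_{\R^d} e^{-ik\la\nu,x\ra}u(x)\,dx,\qquad\nu\in\Sp .
\]
We use the following classical facts (see \cite{Ag,IS,Ku} and the book \cite{Y3}). They do not depend on the estimates of higher derivatives of $\bV$, and they assert no smoothness of $s$.

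\begin{prop}\label{LAP}
Let $\bV\in\cS^{-\rho}$ be real, $\rho>1$, $\lambda>0$ and $\beta>1/2$. Then $\Gamma:L^2_\beta\to L^2(\Sp)$ is bounded, and the limits
\[
G_\pm=(-\Delta-\lambda\mp i0)^{-1},\qquad \cG_\pm=(H-\lambda\mp i0)^{-1}
\]
exist in the norm of operators from $L^2_\beta$ to $L^2_{-\beta}$. The scattering matrix is
\begin{equation}\label{stat}
S(\lambda)=I-2\pi i\,\Gamma(P-P\cG_+P)\Gamma^* .
\end{equation}
\end{prop}

To avoid counting derivatives in $x$, we work in the Fr\'echet spaces $X_\beta$ defined by the norms $\|u\|_{\beta,M}=\sum_{|\alpha|\leq M}\|\partial^\alpha u\|_{L^2_\beta}$, $M=0,1,\dots$. For $1<2\beta\leq\sigma$ the maps
\begin{equation}\label{maps}
\begin{gathered}
\Gamma^*:L^2(\Sp)\to X_{-\beta},\qquad \Gamma:X_\beta\to L^2(\Sp),\\
G_\pm,\ \cG_\pm:X_\beta\to X_{-\beta},\qquad W:X_{-\beta}\to X_\beta\quad(W\in\cD^{-\sigma})
\end{gathered}
\end{equation}
are continuous. For the resolvents this follows from interior elliptic estimates on unit balls. These estimates also allow us to pass to the limit in the resolvent identity, so that on $X_\beta$, $1<2\beta\leq\rho$,
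\begin{equation}\label{res}
\cG_\pm=G_\pm-G_\pm P\cG_\pm=G_\pm-\cG_\pm PG_\pm .
\end{equation}
Substituting (\ref{res}) repeatedly into (\ref{stat}), we get for every $N\geq1$
\begin{equation}\label{born}
\begin{gathered}
S(\lambda)=I+B_1+\dots+B_N+E_N,\\
B_n=-2\pi i\,\Gamma(-PG_+)^{n-1}P\Gamma^*,\qquad
E_N=2\pi i\,\Gamma(-PG_+)^{N-1}P\cG_+P\Gamma^* .
\end{gathered}
\end{equation}

Let $L=x_p\partial_q-x_q\partial_p$ be a generator of rotations, acting on $\R^d$ or on $\Sp$. The operators $\Gamma$, $\Gamma^*$ and $G_\pm$ commute with rotations. Hence they commute with $L$ on functions $v$ such that both $v$ and $Lv$ lie in the domain indicated in (\ref{maps}). Moreover,
\begin{equation}\label{transl}
\Gamma\partial_p=ik\nu_p\Gamma,\qquad\partial_p\Gamma^*=\Gamma^*ik\nu_p,\qquad[\partial_p,G_\pm]=0,
\end{equation}
and
\begin{equation}\label{comm}
[L,\cD^{-\sigma}]\subset\cD^{-\sigma},\qquad[\partial_p,\cD^{-\sigma}]\subset\cD^{-\sigma-1}.
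\end{equation}
We write $\sH^\mu$ for the Sobolev spaces on $\Sp$. For integer $N\geq0$, the norm of $\sH^N$ is equivalent to the sum of the $L^2$-norms of the functions obtained by applying at most $N$ generators $L$.

\medskip
{\bf 2.3 Symbols.}
Fix a real $\gamma\in C_0^\infty(\R^d)$ that equals $1$ near zero and vanishes for $|\eta|\geq1/2$. For $\eta\in\Pi_\omega$, $|\eta|<1$, let $\kappa_\omega(\eta)=\eta+(1-|\eta|^2)^{1/2}\omega$. Following \cite[subs.~3.2]{WY}, we define the symbol of an operator $B$ on $L^2(\Sp)$ with kernel $b(\nu,\omega)$ by
\begin{equation}\label{sym}
\sym B\,(y,\omega)=\int_{\Pi_\omega}e^{ik\la y,\eta\ra}\,b(\kappa_\omega(\eta),\omega)\,\gamma(\eta)\,d\eta,\qquad y\in\Pi_\omega .
\end{equation}
To interpret this for a distributional kernel, put $e_y(\nu)=e^{-ik\la y,\nu\ra}$. Put also $\chi_\omega(\kappa_\omega(\eta))=\gamma(\eta)(1-|\eta|^2)^{1/2}$, with $\chi_\omega=0$ outside the cap $\Omega_\omega=\{\kappa_\omega(\eta):|\eta|\leq1/2\}$. Then (\ref{sym}) reads
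\begin{equation}\label{sym2}
\sym B\,(y,\omega)=\overline{\bigl(B^*(e_y\chi_\omega)\bigr)(\omega)},
\end{equation}
which makes sense whenever $B^*$ maps smooth functions to continuous ones. The proofs in Section~3 show that this is so for all operators in (\ref{born}). Clearly $\sym I=1$. We set
\[
a=\sym S(\lambda),\qquad T(\bV)=a-1 .
\]
All $O$- and $o$-estimates of symbols refer to $|y|\to\infty$ and are uniform in $\omega$.

The support of $\gamma$ may be taken as small as we wish, so $a$ is determined by $s$ in any given neighbourhood of the diagonal. Adding a smooth function to $s$ changes $a$ by $O(|y|^{-\infty})$.

Finally, if $\chi$ is smooth and supported in $\Omega_\omega$, $y\in\Pi_\omega$ and $\mu\geq0$, then
\begin{equation}\label{osc}
\|e_y\chi\|_{\sH^{-\mu}}\leq C\la y\ra^{-\mu}\|\chi\|_{\sH^\mu}.
\end{equation}
Indeed, in the coordinates $\eta$, multiplication by $e_y$ translates the Fourier transform by $ky$, and $\la\xi\ra^{-\mu}\leq C\la y\ra^{-\mu}\la\xi+ky\ra^\mu$.

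\section{The Direct Problem}

{\bf 3.1 Smoothness of multiple scattering.}
By a \emph{chain of weight $m$} we mean a product
\[
K=P_1GP_2\cdots GP_n,\qquad P_j\in\cD^{-\sigma_j},\quad\sigma_j>1,\quad m=\sum_{j=1}^n(\sigma_j-1),
\]
where $n\geq1$ and $G$ is $G_+$ or $G_-$. We call $\Gamma K\Gamma^*$ a \emph{Born operator of weight $m$}. Its adjoint is again a Born operator of weight $m$. In the next two lemmas the constants depend on the $P_j$ only through finitely many seminorms of their coefficients.

\begin{lemma}\label{smooth}
Let $K$ be a chain of weight $m$ and let $0\leq\mu<m$. If $\beta>1/2$ is close enough to $1/2$, then $\Gamma K:X_{-\beta}\to\sH^\mu$ is continuous. In particular, $\Gamma K\Gamma^*$ is bounded from $L^2(\Sp)$ to $\sH^\mu$.
\end{lemma}

\begin{proof}
Choose $\beta$ so that all $\delta_j=\sigma_j-2\beta$ are positive and $\delta=\sum\delta_j>\mu$. For dyadic numbers $\mathbf r=(r_1,\dots,r_n)$, let $K_{\mathbf r}$ be obtained from $K$ by replacing each $P_j$ with $\varphi_{r_j}P_j$. The coefficients of $\varphi_{r_j}P_j$ are supported in $|x|\leq2r_j$ and are $O(r_j^{-\sigma_j})$ together with all their derivatives. Hence
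\begin{equation}\label{piece}
\|\varphi_{r_j}P_ju\|_{\beta,M}\leq C_M\,r_j^{-\delta_j}\|u\|_{-\beta,M+1},
\end{equation}
and $Ku=\sum_{\mathbf r}K_{\mathbf r}u$ in $X_\beta$.

Let $r_l$ be the smallest of the $r_j$. Apply $N'\leq N$ generators $L$ to $\Gamma K_{\mathbf r}u$, and commute them to the right until they reach the factor $\varphi_{r_l}P_l$. They pass freely through $\Gamma$ and $G$. At a factor with $j<l$ they produce the commutator $\varphi_{r_j}[L,P_j]$, which also satisfies (\ref{piece}) by (\ref{comm}). On the ball $|x|\leq2r_l$, the coefficients of $L$ and their derivatives are $O(r_l)$. Thus each generator that reaches the $l$th factor multiplies the right side of (\ref{piece}) by $Cr_l$ and raises $M$ there by one. By (\ref{maps}), for every integer $N\geq0$ there are $C$ and $M$, independent of $\mathbf r$, such that
\[
\|\Gamma K_{\mathbf r}u\|_{\sH^N}\leq C\,r_l^N\prod_jr_j^{-\delta_j}\,\|u\|_{-\beta,M}.
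\]
The inequality $\|g\|_{\sH^\mu}\leq C\|g\|_{L^2}^{1-\mu/N}\|g\|_{\sH^N}^{\mu/N}$, $N>\mu$, gives the same bound with $\mu$ in place of $N$. Since $r_l^\mu\leq\prod_jr_j^{\mu\delta_j/\delta}$, we obtain
\[
\|\Gamma K_{\mathbf r}u\|_{\sH^\mu}\leq C\prod_jr_j^{-(1-\mu/\delta)\delta_j}\,\|u\|_{-\beta,M}.
\]
The right side is summable over dyadic $\mathbf r$.
\end{proof}

\medskip
{\bf 3.2 Symbols of the Born terms.}
We first convert this gain of derivatives into decay of the symbol.

\begin{lemma}\label{point}
If $B$ is a Born operator of weight $m$, then $|\sym B\,(y,\omega)|\leq C\la y\ra^{-\mu}$ for $0\leq\mu<m$.
\end{lemma}

\begin{proof}
Let $B=\Gamma K\Gamma^*$. On smooth functions,
\[
[L,B]=\Gamma[L,K]\Gamma^*,\qquad ik[\nu_p,B]=\Gamma[\partial_p,K]\Gamma^*,
\]
and the commutators with $K$ are given by the Leibniz rule, in which only the factors $P_j$ contribute. (Reading the product from right to left, we see from (\ref{maps}) and (\ref{comm}) that each intermediate function and its $L$-derivative lie in the required space.) Thus $[L,B]$ is a finite sum of Born operators of weight $m$, and $[\nu_p,B]$ is a finite sum of Born operators of weight $m+1$.

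Put $B_y=\overline{e_y}\,B\,e_y$. We claim that for every Born operator $B$ of weight $m$, every $0\leq\mu<m$ and every $N$, there are $C$ and $M$ such that
\begin{equation}\label{claim}
\|B_y\chi\|_{\sH^N}\leq C\la y\ra^{-\mu}\|\chi\|_{\sH^M}
\end{equation}
for all $y\in\Pi_\omega$ and all smooth $\chi$ supported in $\Omega_\omega$. Lemma~\ref{smooth}, applied to $B^*$, shows that $B:\sH^{-\mu}\to L^2(\Sp)$ is bounded. So the case $N=0$ follows from (\ref{osc}). Next, $L\la y,\nu\ra=y_q\nu_p-y_p\nu_q$, whence
\[
LB_y\chi=B_yL\chi+[L,B]_y\,\chi+iky_q[\nu_p,B]_y\,\chi-iky_p[\nu_q,B]_y\,\chi .
\]
Apply (\ref{claim}) with the exponent $\mu$ to the first two terms, and with $\mu+1$ to the last two. This gives (\ref{claim}) for $N+1$ and proves the claim by induction.

Now use (\ref{claim}) for $B^*$ with $\chi=\chi_\omega$ and $N>(d-1)/2$. Since $e_y(\omega)=1$, the lemma follows from (\ref{sym2}) and the Sobolev embedding theorem.
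\end{proof}

The full resolvent occurs only in the remainder, where its boundedness is enough.

\begin{lemma}\label{rem}
If $d-1<\mu<N(\rho-1)$, then $\sym E_N=O(|y|^{-\mu/2})$.
\end{lemma}

\begin{proof}
The operator $\cG_+P\Gamma^*$ maps $L^2(\Sp)$ continuously into $X_{-\beta}$, and $(PG_+)^{N-1}P$ is a chain of weight $N(\rho-1)$. By Lemma~\ref{smooth}, $E_N:L^2(\Sp)\to\sH^\mu$ is bounded. Since $\cG_-PG_-=G_-P\cG_-$ by (\ref{res}), we have
\[
E_N^*=-2\pi i\,\Gamma(-PG_-)^{N-1}P\cG_-P\Gamma^*,
\]
so $E_N^*$ has the same mapping property. For $g=E_N^*(e_y\chi_\omega)$ we therefore have $\|g\|_{\sH^\mu}\leq C$. By duality and (\ref{osc}), we also have $\|g\|_{L^2}\leq C\la y\ra^{-\mu}$. Hence $\sup|g|\leq C\|g\|_{\sH^{\mu/2}}\leq C\la y\ra^{-\mu/2}$.
\end{proof}

It remains to compute the single scattering term.

\begin{lemma}\label{first}
Let $W\in\cD^{-\sigma}$, $\sigma>1$, and put $w(x)=e^{-ik\la\omega,x\ra}We^{ik\la\omega,x\ra}$, where $W$ is applied to the exponential. Then
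\[
\sym(-2\pi i\,\Gamma W\Gamma^*)(y,\omega)=\frac1{2ik}\int_{-\infty}^\infty w(y+t\omega)\,dt+O(|y|^{-\sigma}).
\]
\end{lemma}

\begin{proof}
The series $\sum_r\varphi_rW$ converges to $W$ in $\cD^{-\sigma'}$ for $1<\sigma'<\sigma$. By Lemma~\ref{point}, the symbol may therefore be computed term by term. The functions $w_r(x)=r^\sigma(\varphi_rw)(rx)$ are supported in $|x|\leq2$, and their derivatives are bounded uniformly in $r$ and $\omega$. So the functions $\hat w_r(\xi)=\int e^{-i\la\xi,x\ra}w_r(x)\,dx$ form a bounded set in the Schwartz space. The kernel of $-2\pi i\,\Gamma\varphi_rW\Gamma^*$ is
\[
(2ik)^{-1}(k/2\pi)^{d-1}\,r^{d-\sigma}\,\hat w_r\bigl(kr(\nu-\omega)\bigr).
\]
After the substitution $\zeta=kr\eta$ in (\ref{sym}), its symbol becomes
\begin{equation}\label{scaled}
\frac{r^{1-\sigma}}{2ik(2\pi)^{d-1}}\int_{\Pi_\omega}e^{i\la y,\zeta\ra/r}\,\hat w_r\bigl(\zeta+h_r(\zeta)\omega\bigr)\,\gamma_r(\zeta)\,d\zeta,
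\end{equation}
where $h_r(\zeta)=(k^2r^2-|\zeta|^2)^{1/2}-kr$ and $\gamma_r(\zeta)=\gamma(\zeta/(kr))$. If we replace $h_r$ by $0$ and $\gamma_r$ by $1$, Fourier inversion turns (\ref{scaled}) into $(2ik)^{-1}\int(\varphi_rw)(y+t\omega)\,dt$. The error made in the amplitude is
\[
\gamma_r(\zeta)h_r(\zeta)\int_0^1\bigl\la\omega,\nabla\hat w_r(\zeta+\tau h_r(\zeta)\omega)\bigr\ra\,d\tau+(\gamma_r(\zeta)-1)\,\hat w_r(\zeta).
\]
Both $\gamma_r-1$ and, for $|\zeta|\leq kr/2$, the function $h_r$ are $O(r^{-1}\la\zeta\ra^2)$ with all their derivatives. Also $|\zeta+\tau h_r\omega|\geq|\zeta|$. The error is thus $O(r^{-1})$ in the Schwartz space of $\Pi_\omega$, and it contributes $O(r^{-\sigma}\la y/r\ra^{-\sigma-1})$ to (\ref{scaled}). The sum of these bounds over dyadic $r$ is $O(|y|^{-\sigma})$.
\end{proof}

\medskip
{\bf 3.3 Comparison of two potentials.}
Combining the last three lemmas gives (\ref{intro}).

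\begin{theorem}\label{compare}
Let $\bV,\tilde\bV\in\cS^{-\rho}$ be real and let $\bV-\tilde\bV\in\cS^{-\sigma}$, where $\sigma\geq\rho>1$. Then, for $0<\varepsilon<\min\{\rho-1,1\}$,
\[
T(\bV)-T(\tilde\bV)=R(\bV-\tilde\bV)+O(|y|^{1-\sigma-\varepsilon}).
\]
\end{theorem}

\begin{proof}
Subtract the expansions (\ref{born}) for the two potentials. By Lemma~\ref{rem}, we can choose $N$ so that both remainders have symbols $O(|y|^{-\sigma})$. Put $W=P-\tilde P\in\cD^{-\sigma}$. For $n\geq2$,
\[
(PG_+)^{n-1}P-(\tilde PG_+)^{n-1}\tilde P=\sum_{j=0}^{n-1}(\tilde PG_+)^jW(G_+P)^{n-1-j}
\]
is a sum of chains of weight $\sigma-1+(n-1)(\rho-1)>\sigma-1+\varepsilon$. By Lemma~\ref{point}, $\sym(B_n-\tilde B_n)=O(|y|^{1-\sigma-\varepsilon})$.

To $B_1-\tilde B_1=-2\pi i\,\Gamma W\Gamma^*$ we apply Lemma~\ref{first}. By (\ref{P}),
\[
w=V-\tilde V-2k\la\omega,A-\tilde A\ra+i\dv(A-\tilde A)+\la A+\tilde A,A-\tilde A\ra .
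\]
The last two terms belong to $\cS^{-\sigma-1}$, so their integrals along $y+t\omega$ are $O(|y|^{-\sigma})$. The other terms give $R(\bV-\tilde\bV)$.
\end{proof}

Expanding (\ref{born}) far enough, we also get from Lemmas~\ref{point} and \ref{rem} that
\begin{equation}\label{explicit}
T(\bV)=\sum_{n=1}^N\sym B_n+O(|y|^{-\mu}),\qquad0\leq\mu<(N+1)(\rho-1).
\end{equation}
Thus $T(\bV)$ is given to any prescribed order by finitely many explicit terms, which involve only $\bV$ and the free resolvent.

\section{The Inverse Problem}

{\bf 4.1 Inversion of the Radon transform.}
We need Radon's formula \cite{Ra} for functions $v\in\cS^{-\rho}(\R^2)$, $\rho>1$. Since these need not be integrable, we include the proof. Let $J(b)$ be the average of the integrals of $v$ over the lines at distance $b$ from the origin. Then
\begin{equation}\label{radon}
v(0)=-\frac1\pi\int_0^\infty J'(b)\,\frac{db}{b}.
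\end{equation}
Indeed, let $v_0(r)$ be the mean of $v$ over the circle of radius $r$. With $r=(b^2+t^2)^{1/2}$ we have $J(b)=\int v_0(r)\,dt$, and so $J'(b)/b=\int r^{-1}v_0'(r)\,dt$. The function $r^{-1}v_0'(r)$ is bounded and is $O(r^{-\rho-2})$ at infinity. In polar coordinates, its integral over the half-plane $b>0$ equals $\pi\int_0^\infty v_0'(r)\,dr=-\pi v(0)$.

The next statement and its proof follow \cite[subs.~4.1]{WY}.

\begin{prop}\label{xray}
Let $d\geq3$ and let $\bV=(V,A)$ be smooth and homogeneous of order $-\rho<-1$ on $\R^d\setminus\{0\}$. Then the values $R(y,\omega;\bV)$, $y\neq0$, determine $V$ and $F=\curl A$ by explicit formulae. In particular, $R(\bV)=0$ implies $V=0$ and $F=0$.
\end{prop}

\begin{proof}
The parts of (\ref{R}) that are even and odd in $\omega$ give, separately, the integrals of $V$ and of $\la\omega,A\ra$ over every line with direction $\omega$ that misses the origin. Given $x\neq0$, choose an orthonormal basis $\mathbf e_1,\dots,\mathbf e_d$ in which no coordinate of $x$ vanishes. Since $d\geq3$, each plane $\Lambda=x+\operatorname{span}\{\mathbf e_p,\mathbf e_q\}$, $p\neq q$, misses the origin. The restrictions of $V$ and $F^{(pq)}$ to $\Lambda$ therefore belong to $\cS^{-\rho}(\R^2)$. Formula (\ref{radon}), centred at $x$, gives $V(x)$.

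Next let $\omega=\mathbf e_p\cos\theta+\mathbf e_q\sin\theta$ and $\mathbf n=-\mathbf e_p\sin\theta+\mathbf e_q\cos\theta$. Then $F^{(pq)}=\partial_\omega\la\mathbf n,A\ra-\partial_{\mathbf n}\la\omega,A\ra$, whence
\[
\int_{-\infty}^\infty F^{(pq)}(x+b\mathbf n+t\omega)\,dt=-\frac{\partial}{\partial b}\int_{-\infty}^\infty\la\omega,A(x+b\mathbf n+t\omega)\ra\,dt .
\]
So the integrals of $F^{(pq)}$ over all lines in $\Lambda$ are known, and (\ref{radon}) gives $F^{(pq)}(x)$.
\end{proof}

\medskip
{\bf 4.2 Reconstruction of the homogeneous terms.}
For a function $f(y,\omega)$, write $f^\sharp=h$ if $h$ is continuous for $y\neq0$, not identically zero, homogeneous of some order $-\mu$ in $y$, and $f-h=o(|y|^{-\mu})$. Write $f^\sharp=0$ if $f=O(|y|^{-\infty})$. When $f^\sharp$ exists it is unique, and it is unchanged if $O(|y|^{-\infty})$ is added to $f$. For an asymptotic sum of homogeneous functions it is the first non-zero term, as in \cite{WY}.

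Assume (\ref{exp}) and (\ref{gauge}), and put
\[
\bU_n=(1-\varphi)\sum_{j<n}\bV_j,\qquad\bU_1=0 .
\]
The factor $1-\varphi$ only removes the singularity at the origin. By Theorem~\ref{compare}, another cut-off would change $T(\bU_n)$ by $O(|y|^{-\infty})$.

\begin{theorem}[Weder and Yafaev]\label{main}
Let $d\geq3$ and $\lambda>0$. Let the real smooth potential $V$ and magnetic field $F$ have the expansions $(\ref{exp})$, with homogeneous terms of orders $-\rho_j$ and $-\rho_j-1$, where $1<\rho_1<\rho_2<\cdots$. Let $A$ be as in subs.~{\rm 2.1}. Then the kernel of $S(\lambda)$ in any neighbourhood of the diagonal, given up to a smooth function, determines all $\rho_j$, $V_j$ and $F_j$. They are reconstructed recursively from
\begin{equation}\label{rec}
R(\bV_1)=(a-1)^\sharp,\qquad R(\bV_n)=\bigl(a-1-T(\bU_n)\bigr)^\sharp,\quad n\geq2,
\end{equation}
by means of Proposition~$\ref{xray}$ and formula $(\ref{Aj})$. The right side of $(\ref{rec})$ vanishes exactly when no terms of the expansions remain.
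\end{theorem}

\begin{proof}
Suppose that the $n$th term is present. Then $\bV,\bU_n\in\cS^{-\rho_1}$ and $\bV-\bU_n\in\cS^{-\rho_n}$. Moreover, $\bV-\bU_n-\bV_n=O(|x|^{-\rho_n-\varepsilon})$ at infinity for some $\varepsilon>0$. For $\varepsilon$ small enough, Theorem~\ref{compare} gives
\[
a-1-T(\bU_n)=R(\bV_n)+O(|y|^{1-\rho_n-\varepsilon}).
\]
The function $R(\bV_n)$ is homogeneous of order $1-\rho_n$, and by Proposition~\ref{xray} it is not identically zero. Since $T(0)=0$, this proves both formulae (\ref{rec}). If instead the expansions stop before the $n$th term, then $\bV-\bU_n\in\cS^{-\sigma}$ for every $\sigma$, and Theorem~\ref{compare} gives $a-1-T(\bU_n)=O(|y|^{-\infty})$.

By subs.~2.3, the data determine $a$ up to $O(|y|^{-\infty})$. Once $\bV_1,\dots,\bV_{n-1}$ are known, so is $T(\bU_n)$, for instance from (\ref{explicit}). Then (\ref{rec}) gives $R(\bV_n)$, and its order gives $\rho_n$. Proposition~\ref{xray} gives $V_n$ and $F_n$, and (\ref{Aj}) gives $A_n$. This completes the induction.
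\end{proof}

\begin{corollary}
Let $V,F$ and $\tilde V,\tilde F$ satisfy the assumptions of Theorem~$\ref{main}$. If the difference of the kernels of their scattering matrices at one energy is smooth near the diagonal, then $V-\tilde V$ and $F-\tilde F$ are Schwartz functions.
\end{corollary}

Indeed, the recursion (\ref{rec}) produces the same terms for both pairs.

\end{document}
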